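\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1. }}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setc}[2]{\{#1\,:\,#2\}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\Class}{\mathfrak{C}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\FO}{\ensuremath{\mathrm{FO}}}
\newcommand{\FOMOD}[1]{\ensuremath{\mathrm{FO{+}MOD}_{#1}}}
\newcommand{\FOMODp}{\FOMOD{p}}
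\newcommand{\Strings}{\ensuremath{\Sigma\textit{-strings}}}

\begin{document}

\title[A short proof of locality for arb-invariant formulas]{A short proof of
the locality of arb-invariant first-order formulas with modulo counting
quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Harwath and
Schweikardt that, for a prime power $p$ and a number $t$ coprime to $p$,
arb-invariant $\FOMODp$ is shift local with respect to $t$ with a
polylogarithmic radius. The proof uses no circuits and quotes no lower bound.
We split the shift into transpositions or $3$-cycles, so that only counting
modulo $2$ or $3$ has to be ruled out, and we do this by applying the
polynomial method of Razborov and Smolensky to the formula itself. The argument
shows more: it is enough that one of $p$ and $t$ is odd, which is best
possible, and formulas of quantifier rank $d$ have radius $(\log n)^{2d+1}$.
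For odd prime powers $p$, weak Gaifman locality follows at once, and we also
give a short, self-contained proof of Hanf locality on strings.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Locality theorems are among the most convenient tools for showing that a query
on finite structures cannot be defined in a logic (cf.\ \cite{Libkin}). A query
is \emph{Gaifman local} if it treats tuples with isomorphic neighbourhoods
alike, and \emph{weakly} Gaifman local if it does so whenever these
neighbourhoods are also disjoint. It is \emph{Hanf local} if it treats
structures alike in which each type of neighbourhood occurs equally often.

An \emph{arb-invariant} formula may refer to a numbering of the universe and to
arbitrary predicates on the numbers, as long as its truth value is the same for
all numberings. It is \emph{order-invariant} if the only such predicate is $<$.
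Grohe and Schwentick \cite{GS} proved that order-invariant first-order logic
($\FO$) is Gaifman local with a constant radius. Anderson, van Melkebeek,
Schweikardt and Segoufin \cite{AMSS} obtained a polylogarithmic radius for
arb-invariant $\FO$, both for Gaifman locality and, on strings, for Hanf
locality. For the extension $\FOMODp$ of $\FO$ by quantifiers that count
modulo $p$, the order-invariant case was studied by Niemist\"o
\cite{Niemisto}, and the arb-invariant case by Harwath and Schweikardt
\cite{HS}.

The main theorem of \cite{HS} (Theorem~3.7 there) concerns \emph{shift
locality}. It states that, if $p$ is a prime power and $t$ is coprime to $p$,
an arb-invariant $\FOMODp$-formula cannot detect a cyclic shift of $t$ tuples
whose neighbourhoods of polylogarithmic radius are disjoint and isomorphic.
For odd prime powers $p$, it is used there to derive weak Gaifman locality and
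Hanf locality on strings. Its proof, the only one we know of, has four steps.
First, structures are encoded as bitstrings and the formula is translated into
a circuit \cite{BIS}. Second, the neighbourhoods are rewired according to a
bitstring, the isomorphism type of the result is determined by an induction
over the radius, and the rewiring is reproduced on the input gates
(\cite[Lemma~3.10]{HS}). This gives a circuit for some $t$-periodic function of
the number of ones. Third, a theorem on commuting words and several auxiliary
circuits turn it into a circuit that tests divisibility by a factor of $t$
(\cite[Lemma~3.11]{HS}). Fourth, Smolensky's lower bound \cite{Smolensky} is
quoted.

We give a proof that is considerably shorter, although it includes the lower
bound. It rests on three observations.
\begin{enumerate}
\item The shift need not be treated in one piece. The permutations of the $t$
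tuples that a query cannot detect form a group. So it suffices to treat
transpositions if $p$ is odd, and $3$-cycles if $p$ is even. Only the periods
$2$ and $3$ arise, and the third step above disappears.
\item The rewired structure can be \emph{defined} as the preimage of the given
one under an explicit permutation of the universe. Its isomorphism type is then
known by definition, and the induction of the second step disappears.
\item Each atomic fact of the rewired structure depends on at most one bit.
This is all that is needed to approximate the formula by a polynomial of low
degree, so encodings and circuits disappear as well.
\end{enumerate}
The resulting Theorem~\ref{thm:shift} is stronger than the original. It
replaces coprimality by the condition that $p$ or $t$ is odd, which cannot be
weakened (Remark~\ref{remark:sharp}), and it has an explicit radius.

On strings, the proof in \cite{HS} continues with an interpretation in an
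expanded structure, and then quotes from \cite{AMSS} that closure under
disjoint swaps implies Hanf locality. We avoid the interpretation and prove the
required combinatorial statement directly (Lemma~\ref{lemma:connect}). Thus all
three locality theorems of \cite{HS} are proved here in full.

Several of our ingredients are due to others. The rewired structures are those
of \cite{AMSS,HS}; our description of them uses a telescoping trick familiar
from Kilian's randomisation of group products \cite{Kilian}.
Section~\ref{subsection:counting} is the argument of Razborov \cite{Razborov}
and Smolensky \cite{Smolensky}, carried out for formulas; see \cite{Lu,STV} for
its extension to general symmetric functions. Transpositions and $3$-cycles
already appear in Niemist\"o's results on weak and on \emph{alternating}
Gaifman locality of order-invariant formulas \cite{Niemisto}, as described in
\cite{HS}. Reaching Hanf locality through swaps is the plan of \cite{AMSS}. The
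first step in the proof of Lemma~\ref{lemma:connect} is a known argument on
Euler trails (cf.\ Th\'erien and Weiss \cite{TW}, Ukkonen \cite{Ukkonen}, and
Pevzner \cite{Pevzner}).

\myparagraph{Outline}
Section~\ref{section:preliminaries} collects the definitions. Shift locality
and weak Gaifman locality are proved in Section~\ref{section:locality}, and
Hanf locality on strings in Section~\ref{section:strings}.
Section~\ref{section:conclusion} contains closing remarks.

\section{Preliminaries}\label{section:preliminaries}

\noindent\textbf{Basic notation. }
We let $[n]:=\set{0,\ldots,n{-}1}$ and $\log n:=\lfloor\log_2 n\rfloor$. The
length of a string $w$ is $|w|$, and $|w|_1$ is the number of ones in a
bitstring $w=w_1\cdots w_m$. Truth values are identified with $0$ and $1$.

\myparagraph{Structures and formulas}
Throughout, $\sigma$ is a finite relational signature, structures are finite,
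and $A$ denotes the universe of the structure $\A$. The formulas of $\FOMODp$
are built from atoms by $\neg$, $\wedge$, $\exists$, and the quantifiers
$\exists^{i\bmod p}$ for $i\in[p]$, where $\exists^{i\bmod p}y\,\psi$ says that
the number of elements $y$ satisfying $\psi$ is congruent to $i$ modulo $p$. We
treat $\vee$ and $\forall$ as abbreviations. The \emph{rank} of a formula is
the nesting depth of $\exists$; counting quantifiers do not contribute to it.
The notation $\varphi(\ov{x})$ means that all free variables of $\varphi$ are
among $\ov{x}$.

\myparagraph{Arb-invariant formulas}
Besides equality and the symbols of $\sigma$, a formula may use a symbol for
any \emph{numerical predicate}, that is, any relation on $\NN$. An
\emph{embedding} of a $\sigma$-structure $\A$ with $n$ elements is a bijection
$\iota\colon A\to[n]$. Pulling back all numerical predicates along $\iota$
gives an expansion $\A^\iota$ of $\A$. A formula $\varphi(\ov{x})$ is
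\emph{arb-invariant on $\A$} if, for each tuple $\ov{a}$, the truth value of
$\A^\iota\models\varphi[\ov{a}]$ is the same for all $\iota$. In this case we
omit $\iota$. Invariance and truth clearly carry over to isomorphic copies of
$\A$.

A \emph{$k$-ary query} $q$ assigns to each $\sigma$-structure $\A$ a relation
$q(\A)\subseteq A^k$, in a way that respects isomorphisms. It is \emph{defined
on a class $\Class$ by the arb-invariant formula $\varphi$} if, for all
$\A\in\Class$, the formula is arb-invariant on $\A$ and
$q(\A)=\setc{\ov{a}\in A^k}{\A\models\varphi[\ov{a}]}$. Nothing is required
outside $\Class$.

\myparagraph{Neighbourhoods}
Two distinct elements of $\A$ are \emph{adjacent} if they occur together in a
tuple of some relation of $\A$. We write $\dist^\A(b,\ov{a})$ for the length of
a shortest path from $b$ to a component of $\ov{a}$, or $\infty$ if there is no
such path. The \emph{$r$-ball} $N_r^\A(\ov{a})$ consists of all $b$ with
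$\dist^\A(b,\ov{a})\leq r$, and the \emph{$r$-neighbourhood}
$\NS_r^\A(\ov{a})$ is the substructure induced on it. We say that $\ov{a}$ and
$\ov{b}$ have \emph{isomorphic $r$-neighbourhoods} if
$(\NS_r^\A(\ov{a}),\ov{a})\cong(\NS_r^\A(\ov{b}),\ov{b})$.

If a tuple in a relation of $\A$ has a component at distance less than $r$ from
$\ov{a}$, then it lies inside the $r$-ball. Hence the elements of the ball have
the same distance from $\ov{a}$ in $\NS_r^\A(\ov{a})$ as in $\A$. In
particular, an isomorphism of $r$-neighbourhoods restricts to one of
$r'$-neighbourhoods for each $r'<r$.

\section{Locality of queries}\label{section:locality}

\subsection{Weak Gaifman locality}

\begin{definition}[Weak Gaifman locality]
Let $f\colon\NN\to\NN$. A $k$-ary query $q$ is \emph{weakly Gaifman
$f(n)$-local on $\Class$} if the following holds for all sufficiently large $n$
and all $\A\in\Class$ with $n$ elements: whenever $\ov{a},\ov{b}\in A^k$ have
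disjoint and isomorphic $f(n)$-neighbourhoods, then
$\ov{a}\in q(\A)\iff\ov{b}\in q(\A)$.
\end{definition}

\begin{theorem}\label{thm:weak}
Let $p$ be an odd prime power and let $k\geq1$. If a $k$-ary query is defined
on a class $\Class$ by an arb-invariant $\FOMODp$-formula of rank $d$, then it
is weakly Gaifman $(\log n)^{2d+1}$-local on $\Class$.
\end{theorem}

This is a special case of the main theorem, to which we now turn.

\subsection{Shift locality}\label{subsection:shift}

Call a sequence $(\ov{a}_0,\ldots,\ov{a}_{t-1})$ of $k$-tuples in $\A$
\emph{$r$-admissible} if the $r$-neighbourhoods of these tuples are pairwise
disjoint and isomorphic.

\begin{definition}[Shift locality \cite{HS}]
Let $f\colon\NN\to\NN$. A $kt$-ary query $q$ is \emph{shift $f(n)$-local
w.r.t.\ $t$ on $\Class$} if, for all sufficiently large $n$, all $\A\in\Class$
with $n$ elements, and all $f(n)$-admissible sequences
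$(\ov{a}_0,\ldots,\ov{a}_{t-1})$ of $k$-tuples in $\A$,
\[
  (\ov{a}_0,\ov{a}_1,\ldots,\ov{a}_{t-1})\in q(\A)
  \iff
  (\ov{a}_1,\ldots,\ov{a}_{t-1},\ov{a}_0)\in q(\A).
\]
\end{definition}

\begin{theorem}\label{thm:shift}
Let $p$ be a prime power, let $k\geq1$ and $t\geq2$, and suppose that $p$ or
$t$ is odd. If a $kt$-ary query $q$ is defined on a class $\Class$ by an
arb-invariant $\FOMODp$-formula $\varphi$ of rank $d$, then $q$ is shift
$(\log n)^{2d+1}$-local w.r.t.\ $t$ on $\Class$.
\end{theorem}

Two coprime numbers are not both even, so this contains Theorem~3.7 of
\cite{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:weak} (using Theorem~\ref{thm:shift})]
Regard the defining formula $\varphi(\ov{x})$ as a formula
$\varphi(\ov{x},\ov{y})$ with $k$ unused variables $\ov{y}$, and take $t=2$.
\end{proof}

For the rest of the paper, $p$ is a power of the prime $\ell$, and
\[
  h \ := \ \begin{cases}
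     2 & \text{if $p$ is odd,}\\
     3 & \text{if $p$ is even.}
  \end{cases}
\]
The proof of Theorem~\ref{thm:shift} combines two lemmas about the following
notion. The first says that a formula cannot count many switches modulo $h$.
The second builds switches each of which applies a given symmetry of a
neighbourhood once more.

\begin{definition}[Switch family]
A \emph{switch family} is a family $(\A_w)_{w\in\set{0,1}^m}$ of
$\sigma$-structures with a common universe such that, for every $R\in\sigma$
and every tuple $\ov{c}$, the truth value of $\ov{c}\in R^{\A_w}$ depends on at
most one bit of $w$.
\end{definition}

\begin{lemma}\label{lemma:counting}
For every $\FOMODp$-formula $\varphi(\ov{x})$ of rank $d$ there is an integer
$C\geq4$ with the following property. Let $(\A_w)_{w\in\set{0,1}^m}$ be a
switch family on $n\geq12$ elements, where $m\geq C(\log n)^{2d}$, let
$\varphi$ be arb-invariant on every $\A_w$, and let $\ov{a}$ be a tuple. If the
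truth value of $\A_w\models\varphi[\ov{a}]$ depends only on $|w|_1\bmod h$,
then it is the same for all $w$.
\end{lemma}

We prove this in Section~\ref{subsection:counting}.

\begin{lemma}\label{lemma:twist}
Let $m\geq1$, and let $\pi$ be an automorphism of $\NS_m^\A(\ov{a})$ that maps
the set of components of $\ov{a}$ onto itself. Then there is a switch family
$(\A_w)_{w\in\set{0,1}^m}$ with universe $A$ such that, for all $w$,
\[
  (\A_w,\ov{a})\ \cong\ \big(\A,\pi^{|w|_1}(\ov{a})\big).
\]
\end{lemma}

\begin{proof}
Let $\delta(b):=\dist^\A(b,\ov{a})$. On the $m$-ball, $\delta$ can be computed
inside $\NS_m^\A(\ov{a})$, so $\pi$ preserves $\delta$. Therefore
\[
  \rho_w(b)\ :=\ \begin{cases}
    \pi^{\,w_{\delta(b)+1}+\cdots+w_m}(b) & \text{if }\delta(b)<m,\\
    b & \text{otherwise}
  \end{cases}
\]
defines a permutation of $A$ that preserves $\delta$. We define $\A_w$ by
\[
  \ov{c}\in R^{\A_w}\ \ :\Longleftrightarrow\ \ \rho_w(\ov{c})\in R^\A .
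\]
Then $\rho_w$ is an isomorphism from $\A_w$ to $\A$, and it maps $\ov{a}$ to
$\pi^{|w|_1}(\ov{a})$.

To see that this is a switch family, fix $R$ and $\ov{c}$, and let $\nu$ be the
least value of $\delta$ on $\ov{c}$. If $\nu\geq m$, then
$\rho_w(\ov{c})=\ov{c}$ for all $w$. So let $\nu<m$. If $\delta$ exceeds
$\nu{+}1$ somewhere on $\ov{c}$, then $\rho_w(\ov{c})$ has two distinct
components that are not adjacent, and hence is never in $R^\A$. Otherwise
$\delta$ takes only the values $\nu$ and $\nu{+}1$ on $\ov{c}$. Then
\[
  \rho_w(\ov{c})\ =\ \pi^{\,w_{\nu+2}+\cdots+w_m}(\ov{c}\,'),
\]
where $\ov{c}\,'$ arises from $\ov{c}$ by applying $\pi^{w_{\nu+1}}$ to the
components at distance $\nu$. As $\pi$ is an automorphism,
$\rho_w(\ov{c})\in R^\A$ iff $\ov{c}\,'\in R^\A$, and this depends on
$w_{\nu+1}$ only.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Take $C$ from Lemma~\ref{lemma:counting}, and let $\A\in\Class$ have $n$
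elements, where $\log n>C$. Then $n\geq12$, and $m:=(\log n)^{2d+1}-1$ is at
least $C(\log n)^{2d}$. Call a permutation $\tau$ of $[t]$ \emph{invisible} if
\[
  (\ov{a}_0,\ldots,\ov{a}_{t-1})\in q(\A)
  \iff
  (\ov{a}_{\tau(0)},\ldots,\ov{a}_{\tau(t-1)})\in q(\A)
\]
for all $(m{+}1)$-admissible sequences in $\A$. Rearranging a sequence keeps it
admissible, so products of invisible permutations are invisible. The cyclic
shift of $[t]$ is a product of $h$-cycles. For $h=2$ this is clear. For $h=3$
the number $t$ is odd, so the shift is an even permutation, and hence a product
of $3$-cycles. It thus suffices to show that every $h$-cycle $\tau$ is
invisible.

Let $\ov{a}=(\ov{a}_0,\ldots,\ov{a}_{t-1})$ be $(m{+}1)$-admissible. Since the
$(m{+}1)$-balls of the $\ov{a}_i$ are disjoint, elements of different $m$-balls
are distinct and not adjacent. So $\NS_m^\A(\ov{a})$ is the disjoint union of
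the structures $\NS_m^\A(\ov{a}_i)$. For each $i$, choose an isomorphism from
$(\NS_m^\A(\ov{a}_i),\ov{a}_i)$ to
$(\NS_m^\A(\ov{a}_{\tau(i)}),\ov{a}_{\tau(i)})$. The union $\pi$ of these maps
is an automorphism of $\NS_m^\A(\ov{a})$ with
$\pi(\ov{a})=(\ov{a}_{\tau(0)},\ldots,\ov{a}_{\tau(t-1)})$ and
$\pi^h(\ov{a})=\ov{a}$.

The structures $\A_w$ of Lemma~\ref{lemma:twist} are isomorphic to $\A$. So
$\varphi$ is arb-invariant on them, and
\[
  \A_w\models\varphi[\ov{a}] \iff \pi^{|w|_1}(\ov{a})\in q(\A).
\]
The right-hand side depends only on $|w|_1\bmod h$. By
Lemma~\ref{lemma:counting} it is the same for $|w|_1=0$ and $|w|_1=1$. Hence
$\tau$ is invisible.
\end{proof}

\begin{remark}\label{remark:sharp}
Theorem~\ref{thm:shift} fails whenever $p$ and $t$ are both even. Niemist\"o
\cite{Niemisto} found an order-invariant $\FOMOD{2}$-sentence which holds in a
disjoint union of directed cycles iff the number of cycles of even length is
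even (see \cite[Example~2.5]{HS}). It can be written in $\FOMODp$ for every
even $p$. Replace each of its edge atoms $E(u,v)$ by
$E(u,v)\vee\bigvee_{i\in[t]}(u{=}x_i\wedge U_i(v))$, with new unary symbols
$U_i$. Now take $t$ disjoint directed paths with $n/t$ vertices each, let $U_i$
mark the first vertex of path $i$, and let $a_i$ be its last vertex. The tuple
$(a_0,\ldots,a_{t-1})$ is $(\frac nt{-}2)$-admissible. It produces $t$ cycles
of equal length, and so satisfies the new formula. Its shift produces a single
cycle of even length, and so does not.
\end{remark}

\subsection{Formulas cannot count switches}\label{subsection:counting}

A reader who is willing to quote the circuit lower bound, as is done in
\cite{HS}, can obtain Lemma~\ref{lemma:counting} with some exponent in place of
$2d$ in a few lines. Expanding the quantifiers gives a circuit in $w$ of
constant depth and size $n^{O(1)}$, with Boolean gates and gates counting
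modulo $p$. Since $h\leq3$, a non-constant Boolean function of $|w|_1\bmod h$
or its negation tests for a single residue, and fixing at most two bits makes
this residue $0$. By \cite{Smolensky}, such a circuit has size
$2^{m^{\Omega(1)}}$, so $m\leq(\log n)^{O(1)}$. We do not rely on this and give
a complete proof instead. Its first half is Razborov's approximation.

\begin{lemma}\label{lemma:approx}
Let $\FF$ be a field of characteristic $\ell$. For every $\FOMODp$-formula
$\varphi(\ov{x})$ of rank $d$ there is an integer $K\geq1$ with the following
property. For every switch family $(\A_w)_{w\in\set{0,1}^m}$ on $n\geq2$
elements, every embedding $\iota$, every tuple $\ov{a}$, and every integer
$\lambda\geq1$, some polynomial in $\FF[w_1,\ldots,w_m]$ of degree at most
$K\lambda^d$ gives the truth value of $\A_w^\iota\models\varphi[\ov{a}]$ for
all but a fraction of at most $n^K2^{-\lambda}$ of the $w\in\set{0,1}^m$.
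\end{lemma}

\begin{proof}
We first note that counting modulo $p$ has degree less than $p$. The ring
$\FF[X]/(X^p{-}1)$ has the basis $1,X,\ldots,X^{p-1}$. For any finite list
$\ov{z}$ of variables $z_b$, we can therefore define polynomials
$Q_i\in\FF[\ov{z}]$ by expanding, over this ring,
\[
  \prod_b\big(1+(X{-}1)z_b\big)\ =\ \sum_{i\in[p]}Q_i(\ov{z})\,X^i .
\]
As $p$ is a power of the characteristic, $(X{-}1)^p=X^p-1=0$. So each $Q_i$ has
degree less than $p$. On inputs from $\set{0,1}$ with exactly $j$ ones, the
product equals $X^j$. So $Q_i$ then gives the truth value of
$j\equiv i \pmod p$.

We now use induction on $\varphi$. The truth value of an atom depends on at
most one bit; for equality and numerical predicates it is constant, because
$\iota$ is fixed. So it is a polynomial of degree at most $1$. For a negation
we pass from $P$ to $1-P$. For a conjunction we multiply the two polynomials
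and add the two constants $K$.

Suppose that $\varphi$ is obtained by quantifying $y$ in $\psi(\ov{x},y)$. Let
$K$ be the constant for $\psi$, and let $P_b$ be the polynomial for
$\psi[\ov{a},b]$, for each element $b$ of the universe $A$. Call $w$
\emph{good} if all $P_b$ are correct at $w$. The fraction of $w$ that are not
good is at most $n^{K+1}2^{-\lambda}$. For $\exists^{i\bmod p}y\,\psi$ we take
$Q_i\big((P_b)_{b\in A}\big)$, which is correct at every good $w$. For
$\exists y\,\psi$ we take
\[
  1-\prod_{j=1}^{\lambda}Q_0\big((P_b)_{b\in T_j}\big),
\]
where $T_1,\ldots,T_\lambda$ are independent, uniformly random subsets of $A$.
Consider a good $w$. If there is no witness for $y$, the value is $0$, as
required. If $b$ is a witness, then toggling the membership of $b$ in $T_j$
changes the number of witnesses in $T_j$ by one. So each factor is $0$ with
probability at least $\frac12$, and the value is wrong with probability at most
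$2^{-\lambda}$. By averaging, we can fix the $T_j$ so that the value is wrong
for a fraction of at most $2^{-\lambda}$ of the good $w$.

For both quantifiers the degree is at most $pK\lambda^d$, where $d$ is the rank
of $\varphi$, and the fraction of errors is at most
$(n^{K+1}+1)2^{-\lambda}\leq n^{K+2}2^{-\lambda}$. So the constant $pK+2$ works
for $\varphi$.
\end{proof}

The second half is Smolensky's dimension count.

\begin{proof}[Proof of Lemma~\ref{lemma:counting}]
If $h=2$, let $\FF:=\FF_\ell$ and $\omega:=-1$. If $h=3$, let $\FF:=\FF_4$ and
$\omega\in\FF_4\setminus\set{0,1}$. In both cases $\omega$ has order $h$, and
its $h$ powers sum to $0$. Let $K$ be the constant that
Lemma~\ref{lemma:approx} provides for $\varphi$.

Let $m\geq4$, and suppose that the truth value of $\A_w\models\varphi[\ov{a}]$
is $g(|w|_1)$, where $g\colon\NN\to\set{0,1}$ has period $h$ and is not
constant. We have to show that $m<C(\log n)^{2d}$ for a constant $C$ that
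depends only on $K$ and $d$. The sum
\[
  \gamma\ :=\ \sum_{j\in[h]}\omega^{-j}g(j)
\]
consists of one, or of all but one, of the $h$ powers of $\omega$. Hence
$\gamma\neq0$.

Let $M:=m-h$, let $\lambda:=(K{+}1)(\log n+1)$, so that
$n^K2^{-\lambda}\leq1/n$, and let $D:=K\lambda^d$. Fix an embedding. For each
$j\in[h]$, fix the last $h$ bits to $1^j0^{h-j}$ and apply
Lemma~\ref{lemma:approx} to the remaining switch family. This gives a
polynomial $P_j$ of degree at most $D$ with $P_j(w)=g(|w|_1+j)$ for all but a
fraction of at most $1/n$ of the $w\in\set{0,1}^M$. Since $h/n\leq\frac14$, the
set $G\subseteq\set{0,1}^M$ on which all $P_j$ are correct has at least
$\frac34\,2^M$ elements. By the periodicity of $g$, the polynomial
$P:=\gamma^{-1}\sum_{j\in[h]}\omega^{-j}P_j$ satisfies
\[
  P(w)\ =\ \gamma^{-1}\,\omega^{|w|_1}\sum_{j\in[h]}
           \omega^{-(|w|_1+j)}\,g(|w|_1+j)
      \ =\ \omega^{|w|_1}
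  \qquad\text{for all } w\in G .
\]

On $\set{0,1}^M$, the function $y_\nu:=\omega^{w_\nu}=1+(\omega{-}1)w_\nu$ and
its reciprocal $y_\nu^{-1}=1+(\omega^{-1}{-}1)w_\nu$ both have degree $1$.
Every function $\set{0,1}^M\to\FF$ is a multilinear polynomial in the $w_\nu$.
As $\omega\neq1$, it is therefore a linear combination of the products
$y_I:=\prod_{\nu\in I}y_\nu$ for $I\subseteq\set{1,\ldots,M}$. If
$|I|\leq M/2$, then $y_I$ has degree at most $M/2$. If $|I|>M/2$, then $y_I$
agrees on $G$ with $P\cdot\prod_{\nu\notin I}y_\nu^{-1}$, which has degree at
most $M/2+D$. Thus the multilinear monomials of degree at most $M/2+D$ span the
space of all functions $G\to\FF$. With the standard bound
$\binom{M}{i}\leq2^M/\sqrt{M}$ we obtain
\[
  \tfrac34\,2^M\ \leq\ |G|\ \leq\ \sum_{i\leq M/2+D}\binom{M}{i}
  \ \leq\ \tfrac12\,2^M+(D{+}1)\frac{2^M}{\sqrt M}.
\]
Hence $m\leq M+3\leq16(D{+}1)^2+3$. Since $D\leq K(2K{+}2)^d(\log n)^d$, this
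is the required bound.
\end{proof}

\section{Hanf locality on string structures}\label{section:strings}

A non-empty string over a finite alphabet $\Sigma$ is represented by the
structure on its positions that has the successor relation $E$ and one unary
relation for each letter. The linear order of the positions is not part of the
structure. The class of these structures and their isomorphic copies is denoted
by $\Strings$.

We write $(\A,\ov{a})\leftrightarrows_r(\B,\ov{b})$ if some bijection
$\theta\colon A\to B$ satisfies
\[
  \big(\NS_r^\A(\ov{a}c),\ov{a}c\big)\ \cong\
  \big(\NS_r^\B(\ov{b}\theta(c)),\ov{b}\theta(c)\big)
  \qquad\text{for all } c\in A.
\]

\begin{definition}[Hanf locality]
Let $f\colon\NN\to\NN$. A $k$-ary query $q$ is \emph{Hanf $f(n)$-local on
$\Class$} if the following holds for all sufficiently large $n$ and all
$\A,\B\in\Class$ with $n$ elements: whenever
$(\A,\ov{a})\leftrightarrows_{f(n)}(\B,\ov{b})$ for $k$-tuples $\ov{a}$ and
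$\ov{b}$, then $\ov{a}\in q(\A)\iff\ov{b}\in q(\B)$.
\end{definition}

\begin{theorem}\label{thm:hanf}
Let $p$ be an odd prime power and let $k\geq0$. If a $k$-ary query $q$ is
defined on $\Strings$ by an arb-invariant $\FOMODp$-formula $\varphi$ of rank
$d$, then $q$ is Hanf $(\log n)^{2d+1}$-local on $\Strings$.
\end{theorem}

Fix $\varphi$ as in the theorem, and let $C$ be its constant from
Lemma~\ref{lemma:counting}. Note that now $h=2$. We record a string with
positions $a_1,\ldots,a_k$ as a \emph{marked string} over the alphabet
$\Sigma\times2^{\set{1,\ldots,k}}$, in which position $c$ carries its letter
together with the set $\setc{i}{a_i=c}$. A marked string \emph{satisfies}
$\varphi$ if the underlying string with these positions does. Every
rearrangement of a marked string is again a marked string.

The following operation is a variant of the disjoint swaps of \cite{AMSS}.

\begin{definition}[Swap]
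An \emph{$r$-swap} transforms a string
\[
  x\,\alpha\,u\,\beta\,y\,\alpha\,v\,\beta\,z
  \qquad\text{into}\qquad
  x\,\alpha\,v\,\beta\,y\,\alpha\,u\,\beta\,z ,
\]
where $|\alpha|=|\beta|=r$ and the strings $x,u,y,v,z$ may be empty.
\end{definition}

The inverse of an $r$-swap is again an $r$-swap. We show that $\varphi$ cannot
detect swaps, and that swaps connect any two strings with the same local
content.

\begin{lemma}\label{lemma:swap}
Let $n\geq12$ and $r>C(\log n)^{2d}$. If two marked strings of length $n$
differ by an $r$-swap, then both satisfy $\varphi$ or neither does.
\end{lemma}

\begin{proof}
Let $m:=r-1$, and let $(\A,\ov{a})$ be the structure and tuple recorded by
$x\alpha u\beta y\alpha v\beta z$. Let $b_0,\ldots,b_m$ and
$b'_0,\ldots,b'_m$ be the positions of the two displayed copies of $\alpha$.
For $w\in\set{0,1}^m$, obtain $\A_w$ from $\A$ as follows. For each $\nu$ with
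$w_\nu=1$, replace the edges $(b_{\nu-1},b_\nu)$ and $(b'_{\nu-1},b'_\nu)$ by
$(b_{\nu-1},b'_\nu)$ and $(b'_{\nu-1},b_\nu)$, and cross the $\nu$-th edges of
the two copies of $\beta$ in the same way. As the four copies are disjoint,
this is a switch family.

In $\A_w$, the two paths with $m$ edges that start in $b_0$ and $b'_0$ both
spell $\alpha$, and together they cover both copies of $\alpha$. Each ends in
the copy in which it started iff $|w|_1$ is even. The same holds for $\beta$.
So $\A_w$ is a single path, which spells $x\alpha u\beta y\alpha v\beta z$ if
$|w|_1$ is even and $x\alpha v\beta y\alpha u\beta z$ if $|w|_1$ is odd. In
particular $\A_w\in\Strings$, and Lemma~\ref{lemma:counting} gives the claim.
\end{proof}

\begin{lemma}\label{lemma:connect}
Let $r\geq1$ and $L\geq6r$. Let $s$ and $s'$ be strings of length greater than
$L$ that begin with the same $L$ letters, and in which every string of length
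$L{+}1$ occurs equally often as a factor. Then $s$ can be transformed into $s'$
by a sequence of $r$-swaps.
\end{lemma}

\begin{proof}
Write $x\sim_jx'$ if the strings $x$ and $x'$ have a common suffix of length
$j$. This relation is transitive, and it is preserved when the same string is
appended on both sides. An \emph{exchange} transforms
\begin{equation}\label{eq:exchange}
  xuyvz\quad\text{into}\quad xvyuz,
  \qquad\text{where}\quad x\sim_Lxuy\quad\text{and}\quad xu\sim_Lxv .
\end{equation}

\smallskip
\noindent\emph{Step 1: exchanges transform $s$ into $s'$.}
Consider the directed multigraph whose vertices are the strings of length $L$
and which has, for each occurrence in $s$ of a factor of length $L{+}1$, an
edge from the first $L$ letters to the last $L$ letters of this factor. A walk
spells its first vertex followed by the last letters of the factors belonging
to its edges. So it ends in the vertex given by the last $L$ letters spelt. By
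assumption, $s$ and $s'$ are spelt by Euler trails $T$ and $T'$ with the same
first vertex.

Suppose that $T\neq T'$. Let $X$ be their longest common prefix, and let $e$ be
the next edge of $T'$. Then $T$ begins with $XWe$ for a non-empty trail $W$.
Let $f$ be the first edge of $T'$ that belongs to $W$, and let $f^-$ be its
predecessor in $T'$. Since $T'$ begins with $Xe$, the edge $f^-$ exists and
belongs neither to $X$ nor to $W$. Hence
\[
  T\ =\ XUYVZ,
\]
where $UY=W$, the trail $Y$ begins with $f$, and $V$ begins with $e$ and ends
with $f^-$. Both $U$ and $V$ lead from the tail of $e$ to the tail of $f$, and
$Y$ leads back. So $XVYUZ$ is an Euler trail, and passing to it is an exchange
of the strings spelt. It shares the longer prefix $Xe$ with $T'$. Repeating
this, we arrive at $T'$.

\smallskip
\noindent\emph{Step 2: every exchange that changes the string is an $r$-swap.}
The conditions in \eqref{eq:exchange} imply $x\sim_Lxvy$, so they are symmetric
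in $u$ and $v$. We may thus assume that $|u|\leq|v|$.

Suppose first that $|u|\geq2r$. Since $xu\sim_Lxv$, we can write
$u=u'\beta\gamma$ and $v=v'\beta\gamma$ with $|\beta|=|\gamma|=r$. Write
$\gamma y=y'\alpha$ with $|\alpha|=r$. Since $x\sim_Lxuy$, we have
$x=x'\alpha$ for some $x'$. Now
\[
  xuyvz\ =\ x'\alpha\,u'\,\beta y'\alpha\,v'\,\beta\gamma z
  \qquad\text{and}\qquad
  xvyuz\ =\ x'\alpha\,v'\,\beta y'\alpha\,u'\,\beta\gamma z ,
\]
so the exchange is an $r$-swap.

Now suppose that $|u|<2r$. Since $xu\sim_Lxv$, we can write $v=v_1u$. With
$u_1:=uy$ and $z_1:=uz$, the exchange transforms $xu_1v_1z_1$ into
$xv_1u_1z_1$. We know that $x\sim_Lxu_1$, and we can cancel $u$ in
$xu\sim_Lxv_1u$. As $L-|u|\geq4r$, this gives
\[
  xu_1\ \sim_{4r}\ x\ \sim_{4r}\ xv_1 .
\]
The situation is symmetric in $u_1$ and $v_1$, so assume that
$|u_1|\leq|v_1|$. If $|v_1|<2r$, then $|u_1v_1|<4r$, and
$xu_1v_1\sim_{4r}xv_1\sim_{4r}xu_1\sim_{4r}xv_1u_1$ shows that
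$u_1v_1=v_1u_1$. In this case the exchange changes nothing. If $|v_1|\geq2r$,
write $x=x'\alpha\beta$ and $v_1=y'\alpha\beta$ with $|\alpha|=|\beta|=r$.
Since $xu_1$ also ends with $\beta$, we have $\beta u_1=u'\beta$ for some $u'$.
Hence
\[
  xu_1v_1z_1\ =\ x'\alpha\,u'\,\beta y'\alpha\beta z_1
  \qquad\text{and}\qquad
  xv_1u_1z_1\ =\ x'\alpha\beta y'\alpha\,u'\,\beta z_1 .
\]
This is an $r$-swap of $u'$ with the empty string.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hanf}]
Let $L:=(\log n)^{2d+1}$ and $r:=\lfloor L/6\rfloor$, and let $n\geq12$ be so
large that $n>L$ and $r>C(\log n)^{2d}$. Let $\A,\B\in\Strings$ have $n$
elements, let $\theta$ witness that
$(\A,\ov{a})\leftrightarrows_L(\B,\ov{b})$, and let $s$ and $s'$ be the
corresponding marked strings. For each position $c$, the isomorphism of
$L$-neighbourhoods respects successors and letters, and it maps $\ov{a}c$ to
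$\ov{b}\theta(c)$. So $c$ is the first position of $s$ iff $\theta(c)$ is the
first position of $s'$. Likewise, a given string of length $L{+}1$ starts at
$c$ in $s$ iff it starts at $\theta(c)$ in $s'$. By Lemma~\ref{lemma:connect},
a sequence of $r$-swaps leads from $s$ to $s'$. By Lemma~\ref{lemma:swap}, $s$
satisfies $\varphi$ iff $s'$ does.
\end{proof}

\section{Conclusion}\label{section:conclusion}

We have derived the three locality theorems of \cite{HS} from a single fact:
for a prime power $p$, an $\FOMODp$-formula cannot count more than
polylogarithmically many switches modulo $2$ if $p$ is odd, or modulo $3$ if
$p$ is even. For prime powers $p$, this also determines exactly the numbers $t$
for which shift locality holds.

That $p$ is a prime power was used only in the proof of
Lemma~\ref{lemma:counting}, through the identity $(X{-}1)^p=X^p-1$. As
explained in \cite[Remark~3.13]{HS}, extending shift locality to all moduli
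would show that directed reachability is not in $\mathrm{ACC}^0$. A more
accessible question may be how far the exponent $2d{+}1$ can be lowered.

\begin{thebibliography}{99}

\bibitem{AMSS}
M.~Anderson, D.~van Melkebeek, N.~Schweikardt, and L.~Segoufin.
Locality from circuit lower bounds.
\emph{SIAM J. Comput.}, 41(6):1481--1523, 2012.

\bibitem{BIS}
D.~A.~M. Barrington, N.~Immerman, and H.~Straubing.
On uniformity within $\mathrm{NC}^1$.
\emph{J. Comput. Syst. Sci.}, 41(3):274--306, 1990.

\bibitem{GS}
M.~Grohe and T.~Schwentick.
Locality of order-invariant first-order formulas.
\emph{ACM Trans. Comput. Log.}, 1(1):112--130, 2000.

\bibitem{HS}
F.~Harwath and N.~Schweikardt.
On the locality of arb-invariant first-order formulas with modulo counting
quantifiers.
\emph{Log. Methods Comput. Sci.}, 12(4:8):1--34, 2016. arXiv:1611.07716.

\bibitem{Kilian}
J.~Kilian.
Founding cryptography on oblivious transfer.
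In \emph{Proc.\ 20th STOC}, pages 20--31, 1988.

\bibitem{Libkin}
L.~Libkin.
\emph{Elements of Finite Model Theory}.
Springer, 2004.

\bibitem{Lu}
C.-J. Lu.
An exact characterization of symmetric functions in $q\mathrm{AC}^0[2]$.
\emph{Theor. Comput. Sci.}, 261(2):297--303, 2001.

\bibitem{Niemisto}
H.~Niemist\"o.
\emph{Locality and Order-Invariant Logics}.
PhD thesis, University of Helsinki, 2007.

\bibitem{Pevzner}
P.~A. Pevzner.
DNA physical mapping and alternating Eulerian cycles in colored graphs.
\emph{Algorithmica}, 13:77--105, 1995.

\bibitem{Razborov}
A.~A. Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis with
logical addition.
\emph{Math. Notes}, 41(4):333--338, 1987.

\bibitem{Smolensky}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
In \emph{Proc.\ 19th STOC}, pages 77--82, 1987.

\bibitem{STV}
S.~Srinivasan, U.~Tripathi, and S.~Venkitesh.
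On the probabilistic degrees of symmetric Boolean functions.
arXiv:1910.02465, 2019.

\bibitem{TW}
D.~Th\'erien and A.~Weiss.
Graph congruences and wreath products.
\emph{J. Pure Appl. Algebra}, 36:205--215, 1985.

\bibitem{Ukkonen}
E.~Ukkonen.
Approximate string-matching with $q$-grams and maximal matches.
\emph{Theor. Comput. Sci.}, 92(1):191--211, 1992.

\end{thebibliography}

\end{document}
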